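\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\allowdisplaybreaks

\title[Exterior energy with a scaling-critical potential]{Exterior energy for the linear wave equation with a scaling-critical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

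\begin{document}

\begin{abstract}
We study the wave equation on $\R^d$ with an arbitrary real potential $|V|\le M|x|^{-2}$ and determine, up to multiplicative constants, the energy that stays outside the light cone for all time. The exterior energy estimate holds for all data if and only if $d$ is odd and a high power of $-\Delta+V$ satisfies two Rellich inequalities. For radial potentials and data these inequalities decide the question in every dimension. The rule modulo $4$ found by C\^ote, Kenig and Schlag for free waves is a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:lw}
u_{tt}+Lu=0,\qquad L=-\Delta+V,\qquad u(0)=f,\ u_t(0)=g,
\end{equation}
where $V$ is real and measurable, and $|V(x)|\le M|x|^{-2}$. No sign, smallness or smoothness is required of $V$. We write $r=|x|$ and take $(f,g)\in X^1\times X^0$, where $X^0=L^2(\R^d)$ and $\|f\|_{X^1}^2=\|\nabla f\|_{L^2}^2+\|f/r\|_{L^2}^2$. Thus $X^1=\dot H^1$ if $d\ge3$. By finite speed of propagation $u$ is well defined in $\{|x|>|t|\}$, and we shall see that the limits
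\[
E^\pm(f,g)=\lim_{t\to\pm\infty}\int_{|x|>|t|}|\nabla_{t,x}u|^2\,dx
\]
exist. Since $E^-(f,g)=E^+(f,-g)$, one has
\[
E^++E^-=2E_1(f)+2E_0(g),\qquad E_1(f):=E^+(f,0),\quad E_0(g):=E^+(0,g).
\]
The \emph{exterior energy estimate} $\max_\pm E^\pm\gtrsim\|(f,g)\|^2_{X^1\times X^0}$ therefore amounts to the two inequalities
\begin{equation}\label{eq:ext}
E_s(\varphi)\ge c\,\|\varphi\|_{X^s}^2\qquad(\varphi\in X^s),
\end{equation}
with $s=0,1$ and some $c>0$. A potential may create non-radiative data, which form the space $\cZ_s=\{\varphi: E_s(\varphi)=0\}$. We thus also consider the weaker bound
\begin{equation}\label{eq:extZ}
E_s(\varphi)\ge c\,\dist_{X^s}(\varphi,\cZ_s)^2\qquad(\varphi\in X^s).
\end{equation}

For $V=0$ and $d$ odd, \eqref{eq:ext} is due to Duyckaerts, Kenig and Merle \cite{DKM12}. C\^ote, Kenig and Schlag \cite{CKS} computed $E^\pm$ for radial free waves. They found that in even dimensions exactly one of the two inequalities fails, namely the one with $d\equiv2s \pmod 4$. Their formula was extended to nonradial data in \cite{CL}, and the regions $|x|>R+|t|$ are treated in \cite{KLLS,DKMM,LSW,CL}. For the potential obtained by linearizing at the ground state, which decays like $|x|^{-4}$, the bound \eqref{eq:extZ} was proved in odd dimensions in \cite{DKM20}. Radial versions in even dimensions, with a logarithmic loss, appear in \cite{CDKM,CH}. Radial bounds for certain potentials $a|x|^{-2}$ are in \cite{LMZ}.

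\medskip

Here we determine the size of $E_s$, and decide when \eqref{eq:ext} and \eqref{eq:extZ} hold, for \emph{every} potential in the scaling-critical class. Such a potential is in general neither a small nor a compact perturbation, and it can change the answer in either direction.

We let $L$ act in the sense of distributions on $\R^d\setminus\{0\}$. For integers $k\ge0$ and $s$ set
\[
D^k_s=\{h:\ r^{2j-s}L^jh\in L^2\ \text{ for }0\le j\le k\}.
\]
By the \emph{odd or radial case} we mean that either $d$ is odd, or $d$ is arbitrary and $V$ and all functions under consideration are radial.

\begin{thm}\label{th1}
There is $k_0=k_0(d,M)$ with the following property. In the odd or radial case, for $k\ge k_0$, $s\in\{0,1\}$ and $\varphi\in X^s$,
\[
E_s(\varphi)\simeq K(\varphi)^2,\qquad
K(\varphi):=\inf_{h\in D^k_s}\Big(\|\varphi-h\|_{X^s}+\|r^{2k-s}L^kh\|_{L^2}\Big).
\]
The implicit constants depend only on $d$, $M$ and $k$.
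\end{thm}

The equation $L^kh=0$ describes the data of waves which are polynomials in $t$ of degree less than $2k$. For nonradial data in even dimensions, polynomials of all degrees enter. Let $\omega_\lambda=(r/\lambda+\lambda/r)^{-1/4}$, and define $\tilde D^k_s$ like $D^k_s$, with the weights $\omega_1r^{2j-s}$. Given $k$ and $s$, let $\cP$ be the space of all $p$ such that $p\in\tilde D^J_{s-2k}$ and $L^Jp=0$ for some $J$.

\begin{thm}\label{th2}
For every $d\ge2$, $k\ge k_0$, $s\in\{0,1\}$ and $\varphi\in X^s$ one has $E_s(\varphi)\simeq\sum_{\lambda\in2^{\Z}}K_\lambda(\varphi)^2$, where
\[
K_\lambda(\varphi):=\inf_{h\in\tilde D^k_s,\ p\in\cP}\Big(\|\omega_\lambda(\varphi-h)\|_{X^s}+\|\omega_\lambda r^{2k-s}(L^kh-p)\|_{L^2}\Big).
\]
The implicit constants depend only on $d$, $M$ and $k$.
\end{thm}

Both expressions involve only the stationary operator $L$. So does the following criterion.

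\begin{thm}\label{th3}
Fix $s\in\{0,1\}$ and $k\ge k_0$.
\begin{itemize}
\item[(a)] In the odd or radial case, \eqref{eq:ext} holds if and only if the Rellich inequality
\begin{equation}\label{eq:rellich}
\|h\|_{X^s}\le C\,\|r^{2k-s}L^kh\|_{L^2}\qquad(h\in D^k_s)
\end{equation}
holds for some $C$.
\item[(b)] In the odd or radial case, $\cZ_s=\{h\in D^k_s:L^kh=0\}$, and this space has finite dimension. Moreover, \eqref{eq:extZ} holds if and only if $r^2L$, with its maximal domain, has closed range in $L^2(r^{2\gamma}dx)$ for every integer $\gamma\equiv s\pmod2$.
\item[(c)] If $d$ is even and no symmetry is imposed on the data, then \eqref{eq:extZ}, and hence \eqref{eq:ext}, fails for every $V$.
\end{itemize}
\end{thm}

If $L$ has a positive radial solution, part (b) becomes a rule modulo $4$ for a set of effective dimensions.

\begin{cor}\label{cor4}
Let $V$ be radial, and let $\Theta>0$ be a radial solution of $L\Theta=0$ in $\R^d\setminus\{0\}$. Let $\Sigma$ be the set of all limits
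\[
\lim_{n\to\infty}\Big(d+2\,\frac{\log\Theta(R_n)-\log\Theta(r_n)}{\log R_n-\log r_n}\Big),\qquad \frac{R_n}{r_n}\to\infty,\quad 1\notin(r_n,R_n).
\]
Then \eqref{eq:extZ} holds for radial data if and only if $\Sigma\cap(2s+4\Z)=\emptyset$.
\end{cor}

For $V=0$ and $\Theta=1$ we get $\Sigma=\{d\}$, which is the rule of \cite{CKS}. On the other hand, take $d=3$ and a smooth $\Theta>0$ with $\Theta=1$ near the origin and $r\Theta'/\Theta=1+\sin\log\log r$ for large $r$. Then $V=\Delta\Theta/\Theta$ is smooth and $O(r^{-2})$, and $\Sigma=[3,7]$. Hence \emph{both} radial estimates fail, although the dimension is odd.

For homogeneous potentials there is an exact formula.

\begin{prop}\label{prop5}
Let $V=r^{-2}V_0(x/r)$ with $V_0$ bounded. Suppose that $-\Delta_{\mathbb S^{d-1}}+V_0+(d-2)^2/4$ has eigenvalues $\nu_j^2$, $\nu_j\ge0$, with a real orthonormal eigenbasis $Y_j$. Put $\tilde g_j(\xi)=\int r^{i\xi-d/2}g\,Y_j\,dx$, and define $\tilde f_j$ in the same way from $f/r$. Then
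\[
E^++E^-=\sum_j\int_\R\Big[\Big(1-\frac{\cos\pi\nu_j}{\cosh\pi\xi}\Big)(\nu_j^2+\xi^2)|\tilde f_j|^2+\Big(1+\frac{\cos\pi\nu_j}{\cosh\pi\xi}\Big)|\tilde g_j|^2\Big]\frac{d\xi}{2\pi}.
\]
\end{prop}

Without the cosines the right-hand side is the conserved energy, so the best constant relative to that energy is $1-\sup_j|\cos\pi\nu_j|$. The one-sided version is \eqref{eq:exact} below. For $V=0$ it is a Mellin transform version of the formulas in \cite{CKS,CL}. In the general results we do not obtain sharp constants, and we treat only the cone with vertex at the origin.

\medskip

The proofs of Theorems \ref{th1} and \ref{th2} rest on two observations.
\begin{itemize}
\item A polynomial in $t$ with suitably decaying coefficients does not radiate. This gives the upper bounds.
\item Waves that vanish to high order on the cone $|x|=|t|$ can be constructed by contraction, however large $M$ is. Differentiating in $t$ brings them back to the energy space without loss of regularity. This gives the lower bounds by duality.
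\end{itemize}
Polynomial solutions and differentiation in time are familiar tools in this subject, see \cite{KLLS,CL,CDKM}. Our contraction is based on a Carleman estimate with a power of $|x|^2-t^2$ as weight. Such weights were used outside the cone by Alexakis and Shao \cite{AS}. Placing the exponent in a spectral gap is a classical elliptic device, see \cite{JK,LM}. Radiation fields go back to Friedlander \cite{F}; for their study by the Mellin transform see \cite{BM}.

Section \ref{sec:asym} contains the asymptotic analysis and the proof of Proposition \ref{prop5}. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec:two}, and Theorem \ref{th3} and Corollary \ref{cor4} in Section \ref{sec:crit}.

\section{Asymptotics of the exterior energy in hyperbolic coordinates}
\label{sec:asym}

We multiply all functions by $r^{(d-1)/2}$ and regard them as functions of $r>0$ with values in $L^2(\mathbb S^{d-1})$, or in $\mathbb C$ in the radial case. The norm of this target space is written $|\cdot|$. Then
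\[
L=-\p_r^2+r^{-2}\big(m^2+W(r)\big),\qquad m=(\nu^2-\tfrac14)^{1/2}.
\]
Here $\nu=\ell+\frac{d-2}2$ on spherical harmonics of degree $\ell\ge1$. On constants we \emph{choose} $\nu=\frac32$ and absorb the discrepancy, along with $r^2V$, into $W$. Thus $W(r)$ is self-adjoint with $\|W(r)\|\le M_1$, for an integer $M_1=M_1(d,M)\ge1$. We set $k_0=4M_1+2$. Note that $\nu\ge1$, $m\simeq\nu$, and $\|f\|^2_{X^1}\simeq\int(|f'|^2+r^{-2}|\nu f|^2)\,dr$.

The eigenvalues of $\nu$, which we also denote by $\nu$, lie in $\frac12\Z$. In the odd or radial case they lie in $\frac12+\Z$. We call $\gamma$ \emph{regular} if $\gamma\in\pm\frac14+\Z$, or if $\gamma\in\Z$ and we are in the odd or radial case. Then
\begin{equation}\label{eq:gap}
\dist(\gamma\pm\nu,\Z)\ge\tfrac14\qquad\text{for regular $\gamma$ and every eigenvalue $\nu$.}
\end{equation}
A \emph{test function} is a finite sum of spherical harmonics with $C_c^\infty$ coefficients. We write $\cH_\gamma=r^{-\gamma}(X^1\times X^0)$, $\iota_1\varphi=(\varphi,0)$ and $\iota_0\varphi=(0,\varphi)$.

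In $\{r>|t|\}$ put $r=\rho\cosh\tau$, $t=\rho\sinh\tau$ and $\rho=e^y$. Then $dt\,dr=\rho^2d\tau\,dy$ and $\rho\p_t=\cosh\tau\,\p_\tau-\sinh\tau\,\p_y$. Moreover,
\[
P:=\rho^2(\p_t^2+L)=P_0+\sech^2\tau\,W,\qquad P_0:=\p_\tau^2-\p_y^2+m^2\sech^2\tau.
\]
The local energy identity reads
\begin{equation}\label{eq:local}
\p_\tau(e^{-y}\mathfrak e)+\p_y(e^{-y}\mathfrak j)=2\Re\langle P_0u,u_t\rangle,
\end{equation}
where
\begin{align*}
\mathfrak e&=\tfrac12e^{\tau}|u_\tau-u_y|^2+\tfrac12e^{-\tau}|u_\tau+u_y|^2+\sech\tau\,|mu|^2,\\
\mathfrak j&=\tfrac12e^{\tau}|u_\tau-u_y|^2-\tfrac12e^{-\tau}|u_\tau+u_y|^2-\sech\tau\tanh\tau\,|mu|^2.
\end{align*}
For $\gamma\in\R$ define
\begin{gather*}
\|F\|_{(\gamma)}^2=\int_\R|F|^2e^{(2\gamma-1)y}\,dy,\qquad
\cE_\gamma(\tau)^2=\int_\R\mathfrak e\,e^{(2\gamma-1)y}\,dy,\\
\|F\|_{\cN_\gamma}=\int_0^\infty e^{(\frac12+|\gamma|)\tau}\|F(\tau)\|_{(\gamma)}\,d\tau .
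\end{gather*}
If $u$ has data $U$ at $t=0$, then $\cE_\gamma(0)\simeq\|U\|_{\cH_\gamma}$. Since $|\mathfrak j|\le\mathfrak e$, we have
\begin{equation}\label{eq:diff}
\|\nu u\|_{(\gamma)}+\|\rho u_t\|_{(\gamma)}\lesssim e^{|\tau|/2}\cE_\gamma,\qquad
|\cE_\gamma'|\le|\gamma|\cE_\gamma+Ce^{|\tau|/2}\|P_0u\|_{(\gamma)}.
\end{equation}
As $e^{\tau}\sech^2\tau$ is integrable, Gronwall's lemma gives
\begin{equation}\label{eq:energy}
\cE_\gamma(\tau)\lesssim e^{|\gamma|\tau}\big(\|U\|_{\cH_\gamma}+\|Pu\|_{\cN_\gamma}\big),\qquad\tau\ge0.
\end{equation}
Inserting this into $P_0u=Pu-\sech^2\tau\,Wu$, we obtain
\begin{equation}\label{eq:P0}
\|P_0u\|_{\cN_\gamma}\lesssim\|U\|_{\cH_\gamma}+\|Pu\|_{\cN_\gamma},\qquad|\gamma|\le\tfrac14 .
\end{equation}

\begin{lem}\label{lem:rad}
Let $Pu=F\in\cN_0$, with data $U\in\cH_0$. There is a radiation field $G\in L^2$, depending linearly and continuously on $(U,F)$, such that
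\[
\lim_{t\to\infty}\int_{|x|>t}|\nabla_{t,x}u|^2\,dx=\lim_{\tau\to\infty}\tfrac12e^\tau\|u_\tau-u_y\|_{(0)}^2=\|G\|_{L^2}^2 .
\]
The first integral refers to the original unknown.
\end{lem}

\begin{proof}
By \eqref{eq:P0} we may assume $W=0$. The energy inequality outside the cone bounds the first integral by $C\|U\|_{\cH_0}^2+C\iint|F||u_t|\,d\tau\,dy$. By \eqref{eq:diff} and \eqref{eq:energy}, both quadratic forms under the limits are thus bounded on $\cH_0\times\cN_0$, uniformly in time. We may therefore take $U$ and $F$ to be test functions.

Put $a=r-t$ and $b=r+t$. For some $R$, the solution vanishes when $a\ge R$ or $b\le1/R$, and it is smooth up to $a=0$. For large $b$ it satisfies $u_{ab}=(a+b)^{-2}m^2u$. Since $\sup_a|u|\le R\sup_a|u_a|$, Gronwall's lemma in $b$ shows that $u$ and $u_a$ are bounded. Hence $u_b=O(b^{-2})$, and $-\sqrt2\,u_a$ converges uniformly as $b\to\infty$ to a function $G(a)$. Finally, $|u_t|^2+|u_r|^2=2|u_a|^2+2|u_b|^2$ and $u_\tau-u_y=-2au_a$, so both limits equal $\|G\|^2_{L^2}$.
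\end{proof}

For $U=(f,g)$ and $\tilde U=(\tilde f,\tilde g)$ let $B(U,\tilde U)=\langle f,L\tilde f\rangle+\langle g,\tilde g\rangle$. The integrability assumption in the next lemma expresses that $\tilde u$ vanishes on the cone.

\begin{lem}\label{lem:pair}
Let $Pu=P\tilde u=0$ for $\tau>0$, with data $U,\tilde U\in\cH_0$. If $\|(\tilde u,\tilde u_\tau,\tilde u_y)\|_{(0)}$ is square integrable over $\tau>0$, then $|B(U,\tilde U)|\lesssim E^+(U)^{1/2}\|\tilde U\|_{\cH_0}$.
\end{lem}

\begin{proof}
Since $W$ does not depend on $t$, \eqref{eq:local} remains true with $P$ and $m^2+W$ in place of $P_0$ and $m^2$. By polarization, for every $\tau\ge0$,
\begin{multline*}
B(U,\tilde U)=\int\Big[\tfrac12e^\tau\langle u_\tau-u_y,\tilde u_\tau-\tilde u_y\rangle+\tfrac12e^{-\tau}\langle u_\tau+u_y,\tilde u_\tau+\tilde u_y\rangle\\
+\sech\tau\,\langle(m^2+W)u,\tilde u\rangle\Big]e^{-y}\,dy .
\end{multline*}
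Let $\tau\to\infty$ along a sequence on which $\|(\tilde u,\tilde u_\tau,\tilde u_y)\|_{(0)}\to0$. By \eqref{eq:diff} and \eqref{eq:energy}, the second term and the term with $W$ tend to zero. So does the part of the term with $m^2$ on which $\nu\le N$. The remaining part is small for large $N$, uniformly in $\tau$. Indeed, the data of $\mathbf 1_{\nu>N}u$ and its source $\mathbf 1_{\nu>N}P_0u$ tend to zero in $\cH_0\times\cN_0$, and \eqref{eq:diff} applies. The first term is estimated by Cauchy--Schwarz and Lemma \ref{lem:rad}.
\end{proof}

We use the Mellin transform $\cM g(z)=\int_0^\infty r^{z-1/2}g\,dr$, for which $2\pi\|r^\gamma g\|_{L^2}^2=\int|\cM g(\gamma+i\xi)|^2d\xi$. Let $q(w)=\Gamma(w+\frac12)/\Gamma(w)$. Stirling's formula and the identity $q(w)=\tan(\pi w)\,q(\frac12-w)$ give
\begin{equation}\label{eq:q}
|q(w)|\simeq|w|^{1/2}\qquad\text{if }\ \Re w\ge\tfrac18\ \text{ or }\ \dist(\Re w,\tfrac12\Z)\ge\tfrac18 .
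\end{equation}

\begin{proof}[Proof of Proposition \ref{prop5}]
By Lemma \ref{lem:rad} and density, we may expand in the $Y_j$. We are led to the scalar equation $P_0u=0$ with an arbitrary number $\nu\ge0$ and $C_c^\infty$ data. The second paragraph of the proof of Lemma \ref{lem:rad} applies to this equation.

Write $z=\zeta+\frac12$ and
\[
\hat P_\zeta=\p_\tau^2+(\nu^2-\tfrac14)\sech^2\tau-\zeta^2 .
\]
For $\Re\zeta>0$, the solution of $\hat P_\zeta\Phi=0$ with $\Phi\sim e^{-\zeta\tau}$ at $+\infty$ is given by the Ferrers function $\Phi_\zeta=\Gamma(1+\zeta)\mathsf P^{-\zeta}_{\nu-1/2}(\tanh\tau)$. By \cite[14.5.1, 14.5.2]{DLMF},
\begin{equation}\label{eq:jost}
\Phi_\zeta(0)=\frac{2^{-\zeta}\sqrt\pi\,\Gamma(1+\zeta)}{\Gamma(\frac{1+z+\nu}2)\Gamma(\frac{1+z-\nu}2)},\qquad
\Phi_\zeta'(0)=-\frac{2^{1-\zeta}\sqrt\pi\,\Gamma(1+\zeta)}{\Gamma(\frac{z+\nu}2)\Gamma(\frac{z-\nu}2)} .
\end{equation}
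The function $\hat u=\int e^{\zeta y}u\,dy$ also solves $\hat P_\zeta\hat u=0$. It is $O(e^{\tau\Re\zeta})$, and $e^{-\zeta\tau}(\hat u'+\zeta\hat u)=-2\int a^\zeta u_a\,da$. Evaluating the constant Wronskian $\hat u'\Phi_\zeta-\hat u\Phi_\zeta'$ at $\tau=\infty$ and at $\tau=0$ yields
\[
\sqrt2\,\cM G(z)=\Phi_\zeta(0)\,\cM g(z)-\Phi_\zeta'(0)\,\cM(f/r)(z).
\]
This identity extends analytically to $\Re z>-\frac12$. By the reflection formula its right-hand side equals $c(z)\sigma_U(z)$, where
\begin{gather*}
\sigma_U(z)=\cos\tfrac{\pi(\nu-z)}2\,\cM g(z)-\beta(z)\sin\tfrac{\pi(\nu-z)}2\,\cM(f/r)(z),\\
\beta(z)=2q\big(\tfrac{1+\nu-z}2\big)q\big(\tfrac{\nu+z}2\big),\qquad
c(z)=\frac{2^{-\zeta}\,\Gamma(1+\zeta)\,\Gamma(\frac{1+\nu-z}2)}{\sqrt\pi\,\Gamma(\frac{1+\nu+z}2)} .
\end{gather*}
One has $|c(i\xi)|^2=2/\cosh\pi\xi$ and $|\beta(i\xi)|^2=\nu^2+\xi^2$. Hence
\begin{equation}\label{eq:exact}
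E^+(U)=\frac1{2\pi}\int_\R\frac{|\sigma_U(i\xi)|^2}{\cosh\pi\xi}\,d\xi .
\end{equation}
We add the same formula for $(f,-g)$. The proposition follows, because twice the squared moduli of $\cos\frac{\pi(\nu-i\xi)}2$ and $\sin\frac{\pi(\nu-i\xi)}2$ are $\cosh\pi\xi\pm\cos\pi\nu$.
\end{proof}

We return to general $V$, and replace $G$ by a quantity that behaves well under weights.

\begin{lem}\label{lem:R}
There is a linear map $\cR$, bounded from $\cH_\gamma\times\cN_\gamma$ to $r^{-\gamma}L^2$ for all $|\gamma|\le\frac14$ and independent of $\gamma$, such that $\|\cR(U,F)\|_{L^2}\simeq\|G\|_{L^2}$ in Lemma \ref{lem:rad}.
\end{lem}

\begin{proof}
On each spherical harmonic define $A$ by $\cM(AU)=\sigma_U(z)/\cos\frac{\pi z}2$. The multipliers of $\cM g$ and $\cM(f/r)$ are analytic for $|\Re z|\le\frac14$. By \eqref{eq:q} they are $O(1)$ and $O(\nu+|z|)$ there, uniformly in $\nu$. Thus $A:\cH_\gamma\to r^{-\gamma}L^2$ is bounded, and a contour shift shows that it does not depend on $\gamma$.

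Let $S(\tau)F$ be the data at $t=0$ of the solution of $P_0u=0$ with $(u,u_\tau)=(0,F)$ at time $\tau$. By \eqref{eq:diff}, $\Omega F=\int_0^\infty S(\tau)F(\tau)\,d\tau$ is bounded from $\cN_\gamma$ to $\cH_\gamma$. For the solution of $Pu=F$ with data $U$ we set
\begin{equation}\label{eq:R}
\cR(U,F)=A(U+\Omega P_0u),
\end{equation}
which is bounded by \eqref{eq:P0}. Let $\gamma=0$. By Duhamel's formula and Lemma \ref{lem:rad}, $u$ has the same radiation field as the solution of $P_0u^0=0$ with data $U+\Omega P_0u$. Now apply \eqref{eq:exact}.
\end{proof}

\section{Two-sided bounds for the exterior energy}
\label{sec:two}

\subsection{The stationary operator}

For functions of $r=e^y$ alone, the map $h\mapsto r^{\gamma+1/2}h$ is unitary from $r^{-\gamma}L^2(dr)$ to $L^2(dy)$. It turns $r^2L$ into
\[
L_\gamma=-(\p_y-\gamma-1)^2+\nu^2+W,\qquad L_\gamma^*=L_{-\gamma-2}.
\]
Let $H^j$ be the Sobolev scale of $T=\nu^2-\p_y^2$. Then $h\in X^1$ if and only if $r^{-1/2}h\in H^1$. For $j=1,2$, the Fourier transform in $y$ gives the elliptic regularity estimate
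\begin{equation}\label{eq:ell}
\|h\|_{H^j}\le C_\gamma\big(\|L_\gamma h\|_{H^{j-2}}+\|h\|_{L^2}\big)
\end{equation}
whenever the right-hand side is finite. In particular the maximal domain of $L_\gamma$ is $H^2$, in which test functions are dense.

\begin{lem}\label{lem:stat}
\begin{itemize}
\item[(i)] If $\gamma$ is regular and $|\gamma+1|\ge8M_1$, then $L_\gamma:H^2\to L^2$ is invertible.
\item[(ii)] Every $L_\gamma$ has a finite-dimensional kernel. Hence $L_\gamma$ is Fredholm as soon as its range is closed.
\item[(iii)] For $h\in D^k_s$ and $j\le k$ one has $\|r^{2j-s}L^jh\|_{L^2}\lesssim\|r^{-s}h\|_{L^2}+\|r^{2k-s}L^kh\|_{L^2}$.
\item[(iv)] Let $s\in\{0,1\}$, and let $\omega$ be $1$ or $\omega_\lambda$. Given $e_1,\dots,e_k$, there are $h_0,\dots,h_k$ with $Lh_{j-1}-h_j=e_j$ and, uniformly in $\lambda$,
\[
\|\omega h_0\|_{X^s}+\sum_{j=1}^k\|\omega r^{2j-s}h_j\|_{L^2}\lesssim\sum_{j=1}^k\|\omega r^{2j-s}e_j\|_{L^2},
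\]
provided the right-hand side is finite.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{eq:gap}, the symbol $(\nu+\gamma+1-i\xi)(\nu-\gamma-1+i\xi)$ of $L_\gamma-W$ has modulus at least $|\gamma+1|/4\ge2M_1$. A Neumann series gives the inverse.

(ii) Let $Lh=0$ and $r^\gamma h\in L^2$. Take a cutoff $\chi$ equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Apply (i) to $\chi h$ with a large positive exponent, and to $(1-\chi)h$ with a large negative one. This bounds both functions in weighted $H^2$ by the $H^1$ norm of $h$ on $\{1<r<2\}$. Thus restriction to this annulus is injective on the kernel, and the $H^1$ and $H^2$ norms are equivalent on its image. Compactness of the embedding finishes the proof.

(iii) Let $h_j=r^{2j-s+1/2}L^jh$ and $a_j=\|h_j\|_{L^2(dy)}$. For $0<j<k$, \eqref{eq:ell} gives
\[
a_j^2=\langle h_{j-1},L_{2j-2-s}^*h_j\rangle\lesssim a_{j-1}(a_j+a_{j+1}).
\]
By induction on $j$, $a_j\le\eps a_{j+1}+C_\eps a_0$ for every $\eps>0$. The claim follows.

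(iv) With a large constant $\mu$, put $\tilde h_j=\mu^{-j}\omega r^{2j-s+1/2}h_j$. The equations become
\[
(T+R_j)\tilde h_{j-1}-\mu\tilde h_j=\mu^{1-j}\omega r^{2j-s+1/2}e_j,
\]
where the $R_j:H^1\to L^2$ are bounded uniformly in $\lambda$ and $\mu$. We close the system by imposing $\sum_{j=0}^k\binom kj\tilde h_j=0$. Then $(\tilde h_1,\dots,\tilde h_k)=\mathsf C(\tilde h_0,\dots,\tilde h_{k-1})$, where $\mathsf C$ is the companion matrix of $(X+1)^k$. Since $(\mathsf C+1)^k=0$,
\[
(T-\mu\mathsf C)^{-1}=\sum_{l<k}\mu^l(\mathsf C+1)^l(T+\mu)^{-l-1}.
\]
This operator has norm $O(\mu^{-1/2})$ from $L^2$ to $H^1$. For $\mu$ large, a Neumann series absorbs the $R_j$.
\end{proof}

\subsection{Waves vanishing on the cone}

The first estimate in the next lemma is the Carleman estimate. The second gains one derivative, uniformly in the angular frequency. In this lemma and its proof, $\|\cdot\|$ is the norm of $L^2(d\tau)$.

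\begin{lem}\label{lem:ode}
Let $\gamma\le\frac14$ be regular, $\Re\zeta=\frac12-\gamma$, and let $\nu$ be an eigenvalue. Then $\hat P_\zeta:H^2(\R)\to L^2(\R)$ is invertible. If $\hat P_\zeta v=h$ with $v\in H^2(\R)$, then
\begin{gather}
|\zeta|\,\|v\|\le4\|h\|,\label{eq:carl}\\
\|v'\|+(\nu+|\zeta|)|v(0)|+|v'(0)|\le C_\gamma\|\cosh\tau\,h\|.\label{eq:smooth}
\end{gather}
\end{lem}

\begin{proof}
The self-adjoint operator $\p_\tau^2+m^2\sech^2\tau$ has essential spectrum $(-\infty,0]$. An eigenvalue $\kappa^2$ with $\kappa>0$ has an even or odd eigenfunction, so $\Phi_\kappa(0)\Phi'_\kappa(0)=0$. By \eqref{eq:jost} this forces $\kappa+\frac12-\nu\in\Z$, and \eqref{eq:gap} gives $|\zeta^2-\kappa^2|\ge|\zeta|/4$. For real $\xi$ we also have $|\zeta^2+\xi^2|\ge|\zeta|\Re\zeta\ge|\zeta|/4$. The spectral theorem yields invertibility and \eqref{eq:carl}.

Put $\Lambda=\nu+|\zeta|$ and $[v]=\Lambda|v(0)|+|v'(0)|$. From now on constants may depend on $\gamma$. We claim that any $v\in H^2(0,\infty)$ with $\hat P_\zeta v=h$ satisfies, with norms taken over $(0,\infty)$,
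\begin{equation}\label{eq:half}
\|v'\|+\|\zeta v\|+\|m\sech\tau\,v\|\lesssim I:=[v]+\|h\|.
\end{equation}
Let $e=|v'|^2+(m^2\sech^2\tau+|\zeta|^2)|v|^2$. Since $\zeta^2+|\zeta|^2=2\zeta\Re\zeta$,
\begin{equation}\label{eq:e'}
e'=-2m^2\sech^2\tau\tanh\tau\,|v|^2+2\Re\big((2\zeta v\Re\zeta+h)\overline{v'}\big).
\end{equation}
Gronwall's lemma gives $e\lesssim I^2$ on $[0,1]$. Next apply \eqref{eq:carl} to $\chi v$, where $\chi$ vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. This gives $\|\zeta v\|\lesssim I$. Integrating \eqref{eq:e'} over $(0,\infty)$, we obtain $\|m\sech\tau\,v\|^2\lesssim I^2+I\|v'\|$. Finally, multiplying the equation by $\bar v$ yields $\|v'\|^2\lesssim\|m\sech\tau\,v\|^2+I^2$. These bounds imply \eqref{eq:half}.

It remains to show that $[v]\lesssim\|\cosh\tau\,h\|$ for $v\in H^2(\R)$. By \eqref{eq:jost}, \eqref{eq:q} and \eqref{eq:gap},
\[
|\Phi_\zeta'(0)/\Phi_\zeta(0)|=2\big|q\big(\tfrac{z+\nu}2\big)q\big(\tfrac{z-\nu}2\big)\big|\simeq\Lambda .
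\]
Hence \eqref{eq:half}, applied to $\Phi_\zeta$, gives $\|\sech\tau\,\Phi_\zeta\|_{L^2(0,\infty)}\lesssim|\Phi_\zeta(0)|$. We may assume that $v$ is even or odd. In Green's formula
\[
\int_0^\infty h\,\Phi_\zeta\,d\tau=v(0)\Phi_\zeta'(0)-v'(0)\Phi_\zeta(0)
\]
one term on the right then vanishes, and the other has modulus $\simeq[v]\,|\Phi_\zeta(0)|$. Cauchy--Schwarz concludes the proof.
\end{proof}

Let $\cY_\gamma$ be the space with norm $(\int_\R\|w(\tau)\|_{(\gamma)}^2d\tau)^{1/2}$. Equivalently, $w\in\cY_\gamma$ means that $\rho^{\gamma-3/2}w\in L^2(dt\,dr)$ on $\{r>|t|\}$. For very negative $\gamma$, such a function vanishes to high order on the cone.

\begin{prop}\label{prop:goursat}
Let $|\gamma|\le\frac14$ be regular, let $n\ge8M_1$ be an integer, and put $\gamma_j=\gamma-n+j$. Suppose that
\[
\|\cosh\tau\,\rho^2\p_t^j\Xi\|_{\cY_{\gamma_j}}\le1,\qquad0\le j\le n.
\]
Then $(\p_t^2+L)w=\Xi$ has a unique solution $w\in\cY_{\gamma_0}$. For $0\le j\le n$, the function $w_j=\p_t^jw$ satisfies
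\begin{equation}\label{eq:wj}
\|(w_j,\p_\tau w_j,\p_yw_j)\|_{\cY_{\gamma_j}}+\|(w_j,\p_tw_j)|_{t=0}\|_{\cH_{\gamma_j}}\lesssim1 .
\end{equation}
\end{prop}

\begin{proof}
On $\cY_{\gamma_j}$ we expand in spherical harmonics and use the transform $\hat w=\int e^{-\zeta y}w\,dy$ with $\Re\zeta=\frac12-\gamma_j$. It turns $P_0$ into $\hat P_\zeta$. By \eqref{eq:carl}, $P_0^{-1}$ has norm at most $4/n\le1/(2M_1)$ on $\cY_{\gamma_0}$. Hence $w=P_0^{-1}(\rho^2\Xi-\sech^2\tau\,Ww)$ has a unique solution, and $\|w\|_{\cY_{\gamma_0}}\lesssim1$.

We prove by induction that $\|\sech\tau\,w_j\|_{\cY_{\gamma_j}}\lesssim1$, and that each component of $\hat w_j(\cdot,\zeta)$ lies in $L^2(d\tau)$ for almost every $\zeta$. This is true for $j=0$. Assume it for $j$. As $\p_t$ commutes with $L$,
\[
P_0w_j=\rho^2\p_t^j\Xi-\sech^2\tau\,Ww_j,
\]
so $\|\cosh\tau\,P_0w_j\|_{\cY_{\gamma_j}}\lesssim1$. Lemma \ref{lem:ode} and Plancherel's theorem give \eqref{eq:wj}.

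Let $j<n$. The formula for $\rho\p_t$ and \eqref{eq:wj} show that $\|\sech\tau\,w_{j+1}\|_{\cY_{\gamma_{j+1}}}\lesssim1$. For fixed $\nu$ and almost every $\zeta$ we have $\hat w_j''-\zeta^2\hat w_j\in e^{-|\tau|}L^2$. Since $\Re\zeta>1$, convolution with $e^{-\zeta|\tau|}$ shows that $\hat w_j,\hat w_j'\in e^{-|\tau|}L^2$. Therefore
\[
\hat w_{j+1}(\cdot,\zeta-1)=\cosh\tau\,\hat w_j'-\zeta\sinh\tau\,\hat w_j\in L^2(d\tau),
\]
which closes the induction.
\end{proof}

\subsection{Proofs of the two-sided bounds}

We treat the two theorems together. For Theorem \ref{th2} we take $\omega=\omega_\lambda$ and both values $\gamma=\pm\frac14$. For Theorem \ref{th1} we take $\omega=\lambda=1$ and $\gamma=0$, and we replace $\cP$, $\tilde D^k_s$, $K_\lambda$ by $\{0\}$, $D^k_s$, $K$. In each case $\gamma$ is regular and $\omega\simeq\min_\gamma(r/\lambda)^\gamma$.

\begin{proof}[Proof of the upper bounds in Theorems \ref{th1} and \ref{th2}]
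This part works for every $k\ge1$. For $l\ge0$ and $\theta=\theta(r)$, the relations $\rho=r\sech\tau$ and $|t|\le r$ give $\|\rho^2t^l\theta\|_{(\gamma)}\le(\sech\tau)^{\gamma+3/2}\|r^{\gamma+l+1}\theta\|_{L^2}$. Hence
\begin{equation}\label{eq:mono}
\|\rho^2t^l\theta\|_{\cN_\gamma}\lesssim\|r^{\gamma+l+1}\theta\|_{L^2}.
\end{equation}
If $\theta$ is a test function, then $Q=t^l\theta$ has bounded support in $\{r>|t|\}$ and does not radiate. Thus
\begin{equation}\label{eq:RQ}
\cR\big((Q,Q_t)|_{t=0},PQ\big)=0 .
\end{equation}
By \eqref{eq:mono} and density, this persists when $r^{\gamma+l-1}\theta$ and $r^{\gamma+l+1}L\theta$ lie in $L^2$. Splitting $\theta$ by a smooth cutoff at $r\simeq\lambda$, we may replace $r^\gamma$ by $\omega$ in this condition.

Let $h\in\tilde D^k_s$ and $p\in\cP$. Put $h_j=L^jh$ for $j<k$ and $h_j=L^{j-k}p$ for $j\ge k$. The finite sum
\[
Q=\sum_{j\ge0}\frac{(-1)^j\,t^{2j+1-s}}{(2j+1-s)!}\,h_j
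\]
has data $\iota_sh$, and
\[
PQ=\frac{(-1)^{k-1}\rho^2\,t^{2k-1-s}}{(2k-1-s)!}\,(L^kh-p).
\]
Each term of $Q$ satisfies \eqref{eq:RQ}, so $\cR(\iota_s\varphi,0)=\cR(\iota_s(\varphi-h),-PQ)$. Split $\varphi-h$ and $L^kh-p$ at $r\simeq\lambda$. Apply Lemma \ref{lem:R} and \eqref{eq:mono} with the larger value of $\gamma$ to the inner parts, and with the smaller one to the outer parts. Taking the infimum over $h$ and $p$, we obtain
\[
\|\omega\,\cR(\iota_s\varphi,0)\|_{L^2}\lesssim K_\lambda(\varphi).
\]
This is the upper bound of Theorem \ref{th1}. For Theorem \ref{th2} we square and sum, using $\sum_{\lambda\in2^\Z}\omega_\lambda^2\simeq1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{th1} and \ref{th2}]
We first dualize. In the Hilbert space $\omega^{-1}X^s\times\prod_{j=1}^k\omega^{-1}r^{s-2j}L^2$ consider the subspace of all
\[
(\theta_0,\ \theta_1-L\theta_0,\ \dots,\ \theta_k-L\theta_{k-1}),
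\]
where $\theta_0,\dots,\theta_{k-1}$ are test functions and $\theta_k\in\cP$. Given such an element, apply Lemma \ref{lem:stat}(iv) with $e_j=\theta_j-L\theta_{j-1}$. Then $L^j(\theta_0+h_0)=\theta_j+h_j$ for $j\le k$. Taking $h=\theta_0+h_0$ and $p=\theta_k$ in the definition of $K_\lambda$, we see that the distance from $(\varphi,0,\dots,0)$ to the subspace is $\gtrsim K_\lambda(\varphi)$. The Hahn--Banach theorem therefore provides $\psi_0,\dots,\psi_k$ such that
\begin{gather}
L\psi_j=\psi_{j-1}\quad(1\le j\le k),\qquad\psi_k\perp\cP,\qquad\langle\varphi,\psi_0\rangle\gtrsim K_\lambda(\varphi),\label{eq:chain}\\
\|\omega^{-1}\psi_0\|_{(X^s)'}+\sum_{j=1}^k\|\omega^{-1}r^{s-2j}\psi_j\|_{L^2}\lesssim1.\label{eq:chain2}
\end{gather}

Next we build a wave that vanishes on the cone. Let $n=2k-2s\ge8M_1+2$, and let $v$ solve \eqref{eq:lw} with data $(-1)^{k-s}\iota_s\psi_k$. The data of $\p_t^jv$ are obtained by iterating $(f,g)\mapsto(g,-Lf)$. By \eqref{eq:chain}, \eqref{eq:chain2} and \eqref{eq:ell}, they are $O(\lambda^\gamma)$ in $\cH_{\gamma-n+j}$ for $0\le j\le n$. For $j=n$ they equal $\iota_s\psi_s$.

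Fix an even cutoff $\chi(\tau)$, supported in $[-1,1]$ and equal to $1$ near $0$, and set
\[
\Xi=\sgn(t)\,(\p_t^2+L)(\chi v)=\sgn(t)\,\rho^{-2}\big(\chi''v+2\chi'(rv_t+tv_r)\big).
\]
The coefficients of $v$, $v_t$, $v_r$ are smooth, homogeneous of degrees $-2$, $-1$, $-1$, and supported in $|\tau|\le1$. By Leibniz' rule and \eqref{eq:energy} for the solutions $\p_t^jv$, Proposition \ref{prop:goursat} applies to a constant multiple of $\lambda^{-\gamma}\Xi$. Let $w^\gamma$ be the resulting solution of $(\p_t^2+L)w^\gamma=\Xi$, and put
\[
\tilde w^\gamma=\sgn(t)\,\chi v-w^\gamma\in\cY_{\gamma-n}.
\]
By uniqueness, $w^\gamma$ and $\tilde w^\gamma$ are even in $t$ if $s=0$, and odd if $s=1$. In $\{r>|t|\}$ we have
\begin{equation}\label{eq:delta}
(\p_t^2+L)\tilde w^\gamma=2(-1)^{k-s}\delta^{(s)}(t)\,\psi_k .
\end{equation}

For $t>0$ let $\tilde u=\p_t^n\tilde w^\gamma$, so that $P\tilde u=0$. By \eqref{eq:wj}, the functions $\tilde u,\tilde u_\tau,\tilde u_y$ belong to $\cY_\gamma$ on $\tau>0$, and the data of $\tilde u$ obey
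\begin{equation}\label{eq:tU}
\|\tilde U\|_{\cH_\gamma}\lesssim\lambda^\gamma .
\end{equation}
Uniqueness for the transformed ordinary differential equations shows that $\tilde u$ is given by Duhamel's formula for $P_0$. It is thus the finite energy solution with data $\tilde U$. Since $n$ is even, $\p_t^nw^\gamma$ has zero velocity at $t=0$ if $s=0$, and zero position if $s=1$. Hence $\tilde U=(*,\psi_0)$ if $s=0$, and $\tilde U=(\psi_1,*)$ if $s=1$. In both cases
\begin{equation}\label{eq:B}
B(\iota_s\varphi,\tilde U)=\langle\varphi,\psi_0\rangle .
\end{equation}
For $\gamma=0$, Lemma \ref{lem:pair} now gives $K(\varphi)\lesssim E_s(\varphi)^{1/2}$. This proves Theorem \ref{th1}.

\smallskip

For Theorem \ref{th2} we claim that $\tilde w^{1/4}=\tilde w^{-1/4}$. Let $J\ge0$ and
\[
Q=\sum_{j=0}^J\frac{(-1)^j\,t^{2j+s}}{(2j+s)!}\,p_j(r).
\]
If the $p_j$ are test functions, \eqref{eq:delta} gives
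\begin{equation}\label{eq:green}
\iint_{r>|t|}\langle(\p_t^2+L)Q,\tilde w^\gamma\rangle\,dt\,dr=2(-1)^k\langle p_0,\psi_k\rangle .
\end{equation}
Indeed, cutting $Q$ off at distance $\eps$ from the cone produces an error $O(\eps^{n/2-2})$, because $\rho^{\gamma-n-3/2}\tilde w^\gamma\in L^2$. Since $\rho\le r$, we also have $r^{\gamma-n-3/2}\tilde w^\gamma\in L^2$. By density, \eqref{eq:green} therefore remains valid whenever
\begin{equation}\label{eq:pj}
r^{2k+2j-s-\gamma}p_j\in L^2,\qquad r^{2k+2j+2-s-\gamma}Lp_j\in L^2 .
\end{equation}

Let $\theta$ be a test function. By Lemma \ref{lem:stat}(i) there are $p_0^\gamma,\dots,p_J^\gamma$ satisfying \eqref{eq:pj} and $Lp_j^\gamma=p_{j+1}^\gamma$, where $p^\gamma_{J+1}=\theta$. For this choice,
\[
(\p_t^2+L)Q=\frac{(-1)^Jt^{2J+s}}{(2J+s)!}\,\theta .
\]
The difference $p=p_0^{1/4}-p_0^{-1/4}$ satisfies $L^{J+1}p=0$ and belongs to $\cP$, so $\langle p,\psi_k\rangle=0$. By \eqref{eq:green}, $\tilde w^{1/4}-\tilde w^{-1/4}$ is orthogonal to all $t^{2J+s}\theta$. By parity it is orthogonal to $t^l\theta$ for the other $l\ge0$ as well. The Weierstrass approximation theorem proves the claim.

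For each $\lambda\in2^\Z$ we thus have a single solution $\tilde u_\lambda$, whose data satisfy \eqref{eq:tU} for both $\gamma=\pm\frac14$. Since $\cY_{1/4}\cap\cY_{-1/4}\subset\cY_0$, Lemma \ref{lem:pair} applies to finite linear combinations of the $\tilde u_\lambda$. By Cauchy--Schwarz, $|\langle\tilde U_\lambda,\tilde U_{\lambda'}\rangle_{\cH_0}|\lesssim(\lambda/\lambda')^{1/4}$ for $\lambda\le\lambda'$. For finitely supported $c_\lambda\ge0$, we conclude from \eqref{eq:chain}, \eqref{eq:B} and Schur's test that
\[
\sum_\lambda c_\lambda K_\lambda(\varphi)\lesssim B\Big(\iota_s\varphi,\sum_\lambda c_\lambda\tilde U_\lambda\Big)\lesssim E_s(\varphi)^{1/2}\Big(\sum_\lambda c_\lambda^2\Big)^{1/2}.
\]
This proves Theorem \ref{th2}.
\end{proof}

\section{Criteria for the exterior energy estimate}
\label{sec:crit}

\subsection{The odd or radial case}

\begin{proof}[Proof of Theorem \ref{th3}(a), (b)]
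Inequality \eqref{eq:rellich} implies $\|\varphi\|_{X^s}\lesssim K(\varphi)$. Conversely, $K(h)\le\|r^{2k-s}L^kh\|_{L^2}$ for $h\in D^k_s$. Thus (a) follows from Theorem \ref{th1}.

If $K(\varphi)=0$, there are $h_n\to\varphi$ in $X^s$ with $r^{2k-s}L^kh_n\to0$ in $L^2$. By Lemma \ref{lem:stat}(iii) they converge in the Hilbert space $D^k_s$. Hence $\cZ_s$ is the kernel of $L^k$ on $D^k_s$. It has finite dimension by Lemma \ref{lem:stat}(ii).

Since $L_\gamma^*=L_{-\gamma-2}$, the closed range condition in (b) says that $L_{2j-s}$ is Fredholm for all $j\ge0$. The image of $D^{k-j}_{s-2j}$ under $L$ consists of the elements of $D^{k-j-1}_{s-2j-2}$ that lie in $LD^1_{s-2j}$. Up to the unitary maps above, the latter space is the range of $L_{2j-s}$. This has the following consequence, for all $0\le l\le k$:
\begin{equation}\label{eq:codim}
\begin{gathered}
\text{if $L_{2j-s}$ is Fredholm for $0\le j<l$,}\\
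\text{then $L^lD^k_s$ has finite codimension in $D^{k-l}_{s-2l}$.}
\end{gathered}
\end{equation}

Suppose that all the $L_{2j-s}$ are Fredholm. By \eqref{eq:codim} with $l=k$, the bounded map $L^k:D^k_s\to D^0_{s-2k}$ has closed range. Hence $\dist_{X^s}(h,\cZ_s)\le C\|r^{2k-s}L^kh\|_{L^2}$ on $D^k_s$. It follows that $\dist_{X^s}(\varphi,\cZ_s)\le CK(\varphi)$, which gives \eqref{eq:extZ}.

Conversely, assume \eqref{eq:extZ}, and let $\Pi$ be the orthogonal projection of $X^s$ onto $\cZ_s$. The upper bound in Theorem \ref{th1} holds for every $k\ge1$. Together with Lemma \ref{lem:stat}(iii) it gives
\[
\|h\|_{D^k_s}\le C_k\big(\|r^{2k-s}L^kh\|_{L^2}+\|\Pi h\|_{X^s}\big).
\]
As $\Pi$ has finite rank, $L^kD^k_s$ is closed for every $k\ge1$. Suppose inductively that $L_{2j-s}$ is Fredholm for $0\le j<k-1$. By \eqref{eq:codim} with $l=k-1$, the range of $L_{2k-2-s}$ is the sum of $L^kD^k_s$ and a finite-dimensional space. It is therefore closed, and $L_{2k-2-s}$ is Fredholm.
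\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
The function $\kappa=\p_y\log(r^{(d-2)/2}\Theta)$ solves the Riccati equation $\kappa'+\kappa^2=\nu^2+W$ on all of $\R$. It satisfies $\kappa^2\le\|\nu^2+W\|_\infty$, since otherwise it would blow up in one direction. Thus $\kappa$ is bounded and Lipschitz, and
\[
L_\gamma=-(\p_y-a_-)(\p_y-a_+),\qquad a_\pm=\gamma+1\pm\kappa .
\]
For large $\mu$, the operator $\p_y-a_++\mu$ is an isomorphism both from $H^2$ to $H^1$ and from $H^1$ to $L^2$. It intertwines the two corresponding realizations of $\p_y-a_+$. Each factor and its adjoint have kernels of dimension at most one. If a product is Fredholm, both factors have closed range. Hence $L_\gamma$ is Fredholm if and only if both operators $\p_y-a_\pm:H^1\to L^2$ are.

We now use the dichotomy theorem of Palmer \cite{P}, in the $L^2$ form of \cite{BG}: for $a\in L^\infty(\R)$, the operator $\p_y-a:H^1\to L^2$ is Fredholm if and only if $h'=ah$ has an exponential dichotomy on each half-line. For real scalar $a$, this means that the averages of $a$ over all sufficiently long subintervals of either half-line stay away from zero. The limits of such averages of $\kappa$ are the numbers $(\delta-2)/2$ with $\delta\in\Sigma$. So $L_\gamma$ is Fredholm exactly when $\Sigma$ contains neither $-2\gamma$ nor $2\gamma+4$. As $\gamma$ runs through $s+2\Z$, these numbers fill out $2s+4\Z$, and Theorem \ref{th3}(b) applies.
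\end{proof}

\subsection{Failure in even dimensions}

\begin{proof}[Proof of Theorem \ref{th3}(c)]
As $d$ is even, we can choose normalized spherical harmonics $Y_\nu$ with integer eigenvalues $\nu\to\infty$ such that $\nu\equiv1-s\pmod2$. For a scalar function $\eta$ put $I_\nu\eta=(r/\nu)^s\eta\,Y_\nu$. Then $\|\eta\|_{L^2}\lesssim\|I_\nu\eta\|_{X^s}$, and
\begin{equation}\label{eq:tan}
\cM(A\iota_sI_\nu\eta)=\pm\tan\tfrac{\pi z}2\,(\beta(z)/\nu)^s\,\cM\eta\;Y_\nu .
\end{equation}
By Stirling's formula, $\beta(i\xi)/\nu\to1$ locally uniformly in $\xi$.

Fix $\eta\in C_c^\infty(0,\infty)$. Let $u$ and $u^0$ solve $Pu=0$ and $P_0u^0=0$ with the data $\iota_sI_\nu\eta$, which are bounded in $\cH_0$. By \eqref{eq:diff}, $P(u-u^0)=-\sech^2\tau\,Wu^0$ is $O(1/\nu)$ in $\cN_0$. Lemma \ref{lem:rad}, \eqref{eq:exact} and \eqref{eq:tan} give
\begin{equation}\label{eq:small}
\limsup_{\nu\to\infty}E_s(I_\nu\eta)\lesssim\int\tanh^2\tfrac{\pi\xi}2\;|\cM\eta(i\xi)|^2\,d\xi .
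\end{equation}

Let $\varphi_\nu$ be the orthogonal projection of $I_\nu\eta$ onto $\cZ_s$, and write its $Y_\nu$-component as $I_\nu\eta_\nu$. We claim that the bounded sequence $\eta_\nu$ tends weakly to zero in $L^2$. By \eqref{eq:energy} and Rellich's compactness theorem, the solutions $u_\nu$ with data $\iota_s\varphi_\nu$ are precompact in $L^2_{\rm loc}$. Hence the $Y_\nu$-component $F_\nu$ of $P_0u_\nu=-\sech^2\tau\,Wu_\nu$ tends to zero in $L^2_{\rm loc}$. Moreover, $\|F_\nu(\tau)\|_{(0)}=O(e^{-3\tau/2})$ uniformly in $\nu$. Therefore $\mathbf 1_{y<0}F_\nu\to0$ in $\cN_{1/4}$ and $\mathbf 1_{y>0}F_\nu\to0$ in $\cN_{-1/4}$.

Since $\cR(\iota_s\varphi_\nu,0)=0$, formula \eqref{eq:R} shows that $A\iota_sI_\nu\eta_\nu=-A\Omega F_\nu$. The coefficient of $Y_\nu$ in this expression is bounded in $L^2$ and tends to zero in $L^2_{\rm loc}$, hence weakly in $L^2$. The multiplier in \eqref{eq:tan} converges up to sign, locally uniformly, to a function that vanishes only at $\xi=0$. This proves the claim, and so
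\begin{equation}\label{eq:far}
\liminf_{\nu\to\infty}\dist_{X^s}(I_\nu\eta,\cZ_s)\gtrsim\liminf_{\nu\to\infty}\|\eta-\eta_\nu\|_{L^2}\ge\|\eta\|_{L^2}.
\end{equation}

Finally, take $\eta=r^{-1/2}\eta_0(\eps\log r)$ with a fixed $0\ne\eta_0\in C_c^\infty(\R)$. The right-hand side of \eqref{eq:small} is then $O(\eps^2)\|\eta\|_{L^2}^2$. For small $\eps$, \eqref{eq:small} and \eqref{eq:far} contradict \eqref{eq:extZ}.
\end{proof}

\end{document}
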